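\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title{Lange's conjecture over the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable sheaves, projective plane, Lange's conjecture, exceptional bundles}
\subjclass[2020]{Primary 14D20, 14J60; Secondary 14F06}

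\begin{document}

\begin{abstract}
We determine when a general extension of one general stable sheaf by another on the projective plane is slope-stable, for all positive ranks and all Chern classes. The criterion is numerical: apart from the sign of one Euler characteristic, the only obstructions come from exceptional bundles. When the subsheaf is locally free, the general extension is stable exactly when it is simple. If moreover the two slopes differ by less than three, it is stable exactly when its class contains a stable sheaf. For larger differences this last statement is false. We also compute the dimension of the locus of extensions in the moduli space.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ and $G$ be general stable sheaves of positive rank with $\mu(F)<\mu(G)$, and let
\begin{equation}\label{eq:ext}
0\to F\xrightarrow{\ i\ }E\xrightarrow{\ p\ }G\to 0
\end{equation}
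be a general extension. Is $E$ stable? On a curve of genus at least two it is. This is Lange's conjecture \cite{Lan83}, proved in \cite{RT99,Bal00}, and it underlies the theory of Segre strata. On a surface the answer can be negative, because the extension may split, or because there may be no stable sheaf with the invariants of $E$. The problem is then to find all the obstructions. We solve this problem for the complex projective plane. Our notation is collected in Table \ref{tab:notation}.

\begin{table}[h]
\centering
\begin{tabular}{c l}
$e,f,g$ & classes of $E,F,G$ in $K(\bP^2)$\\
$r,\ \mu,\ \Delta$ & rank, slope $c_1/r$, discriminant $\mu^2/2-\ch_2/r$\\
stable, $\mu$-stable & Gieseker stable, slope-stable\\
$M(e)$ & moduli space of semistable sheaves with class $e$\\
$\chi(-,-)$ & Euler pairing $\sum(-1)^j\ext^j(-,-)$\\
$P(x)$ & $(x+1)(x+2)/2$\\
$T$ & an exceptional bundle\\
$\Gamma,\ s$ & a fixed smooth cubic and its equation
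\end{tabular}
\caption{Notation}\label{tab:notation}
\end{table}

The problem for surfaces was taken up by Goller and Lin \cite{GL26}. On $\bP^2$ they prove stability for a range of classes when $F$ has rank one \cite[Cor.~1.2]{GL26}, using Bridgeland wall-crossing. They also treat slopes that form a Farey pair \cite[Prop.~2.6]{GL26}. On del Pezzo surfaces, Raha \cite[Thm.~6.4]{Rah25} proves semistability of general extensions under hypotheses that include coprimality conditions, by restricting to an anticanonical curve. That method is generalized in \cite{Red26}. These results give sufficient conditions.

Put $e=f+g$. We say that an exceptional bundle $T$ \emph{obstructs} the pair $(f,g)$ if $[T]\ne e$, $\mu(f)<\mu(T)<\mu(g)$, and
\[
\chi(f,T)>0,\qquad \chi(T,g)>0,\qquad \chi(e,T)>0,\qquad \chi(T,e)>0 .
\]
The classes of exceptional bundles are known explicitly \cite{DLP85}, so this is a numerical condition.

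\begin{thm}\label{thm:main}
Let $F$ and $G$ be general stable sheaves of positive rank on $\bP^2$ with $\mu(F)<\mu(G)$, and let $E$ be a general extension \eqref{eq:ext}. If $F$ is locally free, the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is $\mu$-stable.
\item $E$ is stable.
\item $E$ is simple.
\item $\chi(g,f)<0$, and no exceptional bundle obstructs $(f,g)$.
\end{enumerate}
If $F$ is not locally free, then $F^{\vee\vee}$ is a line bundle, and $E$ is $\mu$-stable if and only if $([F^{\vee\vee}],g)$ satisfies \textup{(d)}.
\end{thm}

The proof has three parts, according to the cohomology of $F^\vee\otimes G$.
\begin{enumerate}[Step 1:]
\item By restricting to $\Gamma$, we reduce stability to a question about maps $F\to G$ that annihilate the extension class (Proposition \ref{prop:cubic}). This settles the case $\Hom(F,G)=0$, which is close to the work in \cite{Rah25,Red26}.
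\item If $\Ext^1(F,G)=0$, the extensions form a complete family, as observed in \cite[Lem.~2.1]{GL26}. The sheaves in this family need not be prioritary, so completeness alone does not give stability. We show that $E$ is a direct sum of $\mu$-semistable sheaves, and then that instability forces an exceptional bundle to appear in one of the summands (Proposition \ref{prop:complete}).
\item If neither group vanishes, we apply the decomposition from Step 2 to extensions of a twist of $G$ by $F$. This lets us use a theorem of Coskun, Huizenga and Kopper \cite{CHK21} without its divisibility hypothesis. All maps $F\to G$ then factor through copies of one exceptional bundle, and the question from Step 1 becomes linear algebra (Proposition \ref{prop:special-case}).
\end{enumerate}

In two large ranges the exceptional bundles can be removed from the statement.

\begin{cor}\label{cor:ranges}
Let $F$, $G$, $E$ be as in Theorem \ref{thm:main}, with $F$ locally free.
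\begin{enumerate}[(a)]
\item If $\mu(g)-\mu(f)<3$, then $E$ is stable if and only if some sheaf of class $e$ is stable.
\item If $\Delta(f),\Delta(g),\Delta(e)\ge 3$, then $E$ is stable if and only if $\chi(g,f)<0$.
\end{enumerate}
\end{cor}

They cannot be removed in general. In Example \ref{ex:far}, the general extension is non-split and $M(e)$ has positive dimension, but every extension is unstable.

The next result extends to subsheaves of every rank the dimension count for extensions by $\oo(k)$ in \cite[Thm.~1.1]{GL26}.

\begin{cor}\label{cor:dim}
Suppose that $F$ is locally free and that \textup{(d)} holds. The general extensions \eqref{eq:ext} fill a dense subset of an irreducible subvariety of $M(e)$ of codimension $\ext^1(F,G)$. This number is $\max\{0,-\chi(f,g)\}$, except for the pairs described in Proposition \ref{prop:structure}, where it is $\chi(f,T)\chi(T,g)-\chi(f,g)$.
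\end{cor}

Section \ref{sec:ext} sets up the family of extensions and carries out Step 1. Section \ref{sec:complete} studies general members of complete families, and Section \ref{sec:special} describes the pairs arising in Step 3. Section \ref{sec:proof} finishes Steps 2 and 3 and proves the results stated above.

\section{General extensions}\label{sec:ext}

\subsection{Stable sheaves on the plane}

For classes of nonzero rank, Riemann--Roch reads
\[
\chi(u,v)=r(u)r(v)\bigl(P(\mu(v)-\mu(u))-\Delta(u)-\Delta(v)\bigr).
\]
We use Serre duality $\Ext^j(A,B)^\vee\cong\Ext^{2-j}(B,A(-3))$ freely, and we suppress twists when composing classes. A torsion-free sheaf $A$ is \emph{prioritary} if $\Hom(A,A(-2))=0$. A flat family over a smooth irreducible variety is \emph{complete} if its Kodaira--Spencer maps are surjective. Set
\[
\delta(\mu)=\sup\bigl\{P(-|\mu-\mu(T)|)-\Delta(T)\ :\ T\text{ exceptional},\ |\mu-\mu(T)|<3\bigr\}.
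\]

\begin{thm}[\cite{DLP85,HL93}]\label{thm:dlp}
Let $v\in K(\bP^2)$ have positive rank.
\begin{enumerate}[(a)]
\item An exceptional bundle $T$ is rigid and $\mu$-stable, and its rank and degree are coprime. It satisfies $\Delta(T)=\frac12(1-r(T)^{-2})$ and $\delta(\mu(T))=1-\Delta(T)$.
\item Semistable sheaves of class $v$ exist if and only if $v=k[T]$ for an exceptional $T$, or $\Delta(v)\ge\delta(\mu(v))$. In the first case $T^k$ is the only one. In the second case $\Delta(v)>\frac12$, and the general one is $\mu$-stable, and locally free if $r(v)\ge2$.
\item The stack of prioritary sheaves of class $v$, if non-empty, is smooth and irreducible. The semistable sheaves form an open substack.
\end{enumerate}
\end{thm}

Since $P(-t)=P(t-3)$, the bundles $T(3j)$, $j\in\mathbb Z$, together contribute the function $P(-\operatorname{dist}(\mu,\mu(T)+3\mathbb Z))-\Delta(T)$ to the supremum. Hence $\delta\le1$, and $\delta$ is Lipschitz with constant $\frac32$. Note also that a general semistable sheaf of any positive rank is locally free along $\Gamma$.

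\subsection{The family of extensions}

Fix classes $f$ and $g$ of stable sheaves of positive rank with $\mu(f)<\mu(g)$. Take complete families of $\mu$-stable sheaves of these classes, and let $B$ be the product of their bases. Shrink $B$ to an affine variety on which the relative $\Ext$ sheaves used below are locally free and commute with base change. Let $\cP\to B$ be the vector bundle with fibers $\Ext^1(G,F)$. It carries a universal extension.

From now on $(F,G,\xi)$ is a general point of $\cP$, and \eqref{eq:ext} is the extension with class $\xi$. Stability, $\mu$-stability and simplicity are open conditions, so there is no harm in imposing countably many generality conditions on this point.

\begin{lem}\label{lem:generic}
\begin{enumerate}[(a)]
\item The Kodaira--Spencer map of $\cP$ has image
\[
\{\alpha\in\Ext^1(E,E):p\alpha i=0\text{ in }\Ext^1(F,G)\}.
\]
In particular, the family is complete if $\Ext^1(F,G)=0$.
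\item If $\alpha\in\Ext^1(F,F)$ and $\beta\in\Ext^1(G,G)$, then $\alpha\xi=\xi\beta=0$.
\item Let $W$ be $G$ or $G(-3)$. If $\phi\in\Hom(F,W)$ and $u\in\Ext^1(W,F(-3))$, then $u\phi=0$ and $\phi u=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $p\alpha i$ is the obstruction to lifting $F\subset E$ to the first-order deformation $\alpha$. It therefore vanishes on tangent vectors to $\cP$. Conversely, if it vanishes, the deformation is an extension of a deformation of $G$ by a deformation of $F$. These come from a tangent vector to $B$, and by base change the extension class lifts that vector to $\cP$. This proves (a).

By base change, $\xi$ and $\phi$ extend to every first-order deformation of the pair $(F,G)$. The first fact is (b). The second says that $\phi\alpha=\beta\phi=0$ for all $\alpha\in\Ext^1(F,F)$ and $\beta\in\Ext^1(W,W)$. Thus $u\phi$ pairs to zero with every $\alpha$, and $\phi u$ with every $\beta$. Serre duality gives (c).
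\end{proof}

Part (c) is the analogue for sheaves of an argument familiar from Schofield's theory of general quiver representations \cite{Sch92}.

\subsection{Restriction to a cubic}

Let $A$ and $A'$ be torsion-free and locally free along $\Gamma$. The connecting map $\Hom(A|_\Gamma,A'|_\Gamma)\to\Ext^1(A,A'(-3))$ is Serre dual to the restriction map $\Ext^1(A',A)\to\Ext^1(A'|_\Gamma,A|_\Gamma)$. Hence
\begin{equation}\label{eq:lift}
\psi\colon A|_\Gamma\to A'|_\Gamma\text{ extends to }\bP^2
\iff \tr(\psi\circ\alpha|_\Gamma)=0\text{ for all }\alpha\in\Ext^1(A',A),
\end{equation}
where the trace takes values in $H^1(\oo_\Gamma)$.

\begin{lem}\label{lem:restrict}
Let $A$ be a general member of a flat family of torsion-free sheaves, locally free along $\Gamma$, over a smooth irreducible variety. Put
\[
\fa=\{\psi\in\End(A|_\Gamma):\tr(\psi\circ\alpha|_\Gamma)=0\text{ for all Kodaira--Spencer classes }\alpha\}.
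\]
If $\fa$ consists of scalars, then $A|_\Gamma$ is semistable and $A$ is $\mu$-stable. This applies when the family is complete and $A$ is simple.
\end{lem}

\begin{proof}
Suppose that a subbundle $N\subset A|_\Gamma$, with quotient $Q$, deforms along every tangent vector to the base. Each $\alpha|_\Gamma$ is then represented by a cocycle of endomorphisms preserving $N$. So for any map $Q\to N$, the nilpotent composite $A|_\Gamma\to Q\to N\to A|_\Gamma$ lies in $\fa$. Therefore $\Hom(Q,N)=0$.

If $A|_\Gamma$ were unstable, its maximal destabilizing subbundle would deform in this way, and Riemann--Roch on $\Gamma$ would give $\Hom(Q,N)\ne0$. Thus $A|_\Gamma$ is semistable.

Suppose the general member has a saturated subsheaf $A'$ with $0<r(A')<r(A)$ and $\mu(A')\ge\mu(A)$. Then one of the countably many relative Quot schemes of such subsheaves dominates the base. By generic smoothness, we may assume that $A'$ deforms along every tangent vector. As $A|_\Gamma$ is semistable, $N=A'|_\Gamma$ is a subbundle of the same slope. Now $\Hom(Q,N)=0$ implies $\Ext^1(Q,N)=0$, so $A|_\Gamma=N\oplus Q$. Let $\psi$ be the projector onto $N$. Then $\tr(\psi\circ\alpha|_\Gamma)$ is the first-order variation of $\det N$. It vanishes, because $\det N$ is restricted from $\bP^2$. So $\psi\in\fa$, a contradiction.

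The last assertion follows from \eqref{eq:lift}.
\end{proof}

In particular, a general semistable sheaf has semistable restriction to $\Gamma$. This consequence is known; see \cite[Lem.~6.3]{Rah25}.

\begin{prop}\label{prop:cubic}
Assume that $\Hom(F,G(-3))=0$, and that no nonzero $\phi\colon F\to G$ satisfies both $\phi\xi=0$ and $\xi\phi=0$. Then $E$ is $\mu$-stable.
\end{prop}

\begin{proof}
We first show that $\xi|_\Gamma\ne0$. Otherwise $\xi=su$ with $u\in\Ext^1(G,F(-3))$. By Lemma \ref{lem:generic}(c), every $\phi\colon F\to G$ then satisfies $\phi\xi=0$ and $\xi\phi=0$, so $\Hom(F,G)=0$. Hence $\Ext^2(G,F(-3))=0$, and $\Ext^1(G,F)$ surjects onto $\Ext^1(G|_\Gamma,F|_\Gamma)$. The latter group is nonzero because $\mu(F)<\mu(G)$. This contradicts the generality of $\xi$.

We apply Lemma \ref{lem:restrict} to $\cP$. Let $\psi\in\fa$. By Lemma \ref{lem:generic}(a), the Kodaira--Spencer classes include $i\circ\Ext^1(E,F)$ and $\Ext^1(G,E)\circ p$. By \eqref{eq:lift}, the maps $\psi i$ and $p\psi$ extend to maps $i'\colon F\to E$ and $p'\colon E\to G$. The composites $pi'$ and $p'i$ agree on $\Gamma$, so they are equal since $\Hom(F,G(-3))=0$. Call this map $\phi$. Then $\xi\phi=\xi pi'=0$ and $\phi\xi=p'i\xi=0$, so $\phi=0$.

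Since $F$ and $G$ are simple, it follows that $i'=\lambda i$ and $p'=\lambda'p$ for scalars $\lambda,\lambda'$. Thus $\psi-\lambda'$ maps $E|_\Gamma$ to $F|_\Gamma$ and acts on $F|_\Gamma$ as $\lambda-\lambda'$. As $\xi|_\Gamma\ne0$, we have $\lambda=\lambda'$. So $\psi-\lambda$ factors through a map $G|_\Gamma\to F|_\Gamma$, which vanishes by semistability. Hence $\psi$ is a scalar.
\end{proof}

\section{Complete families}\label{sec:complete}

\subsection{The general member}

The following lemma is modeled on the decompositions of rigid sheaves by Kuleshov and Orlov \cite{KO94} and of general prioritary sheaves by Dr\'ezet \cite{Dre97}. We need it without any assumption on $\Ext^2$.

\begin{lem}\label{lem:split}
Let $A$ be a general member of a complete family of torsion-free sheaves on $\bP^2$. Then $A=M_1\oplus\dots\oplus M_n$, where the $M_j$ are $\mu$-semistable of strictly decreasing slopes and $\Ext^1(M_j,M_l)=0$ for $j\ne l$. Each summand $M=M_j$ is of one of the following types.
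\begin{enumerate}[(I)]
\item $M$ is $\mu$-stable and $\Delta(M)>\frac12$.
\item There is an exceptional bundle $T$ with $\mu(T)=\mu(M)$, $\Delta(T)\le\Delta(M)$, and $\chi(T,M)=\chi(M,T)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink the base so that the Harder--Narasimhan filtrations for Gieseker stability form a flat family. Let $\iota\colon A'\hookrightarrow A$ be a term of the filtration, with quotient $\pi\colon A\to A''$. By completeness, $A'$ lifts to every first-order deformation of $A$. Thus
\begin{equation}\label{eq:zero}
\Ext^1(A,A)\to\Ext^1(A',A'')\quad\text{is zero}.
\end{equation}
The lift is unique, since $\Hom(A',A'')=0$.

If $N$ is the factor of the filtration that follows $A'$, then $\Ext^2(N,A')=\Hom(A',N(-3))^\vee=0$. So, by induction along the filtration, arbitrary first-order deformations of the factors are induced by a filtered deformation of $A$. Hence each factor moves in a complete family, and is a general semistable sheaf. In particular, its restriction to $\Gamma$ is a semistable bundle.

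Suppose that all factors of $A'$ have larger slope than all factors of $A''$. Let $\eta\in\Ext^1(A'',A')$ be the class of $A$, and take any $u\in\Ext^1(A'',A'(-3))$. The Serre dual of \eqref{eq:zero} says that $\iota u\pi=0$. Therefore $u\pi=\eta b'$ for some $b'\colon A\to A''(-3)$. Since $\Hom(A',A''(-3))=0$, we can write $b'=b\pi$. Then $(u-\eta b)\pi=0$, and so
\begin{equation}\label{eq:u}
u=a\eta+\eta b,\qquad a\colon A'\to A'(-3),\quad b\colon A''\to A''(-3).
\end{equation}
On the other hand, $\Ext^1(A''|_\Gamma,A'|_\Gamma)=\Hom(A'|_\Gamma,A''|_\Gamma)^\vee=0$. Hence
\begin{equation}\label{eq:s}
s\colon\Ext^1(A'',A'(-3))\to\Ext^1(A'',A')\quad\text{is surjective}.
\end{equation}
Choosing $u$ with $su=\eta$, we obtain $\eta=(sa)\eta+\eta(sb)$. The endomorphisms $sa$ and $sb$ have constant characteristic polynomials and vanish along $\Gamma$, so they are nilpotent. Left multiplication by $sa$ commutes with right multiplication by $sb$, so their sum is a nilpotent operator that fixes $\eta$. Thus $\eta=0$. Now \eqref{eq:u} gives $\Ext^1(A'',A'(-3))=0$. By Serre duality and \eqref{eq:s}, both $\Ext^1(A',A'')$ and $\Ext^1(A'',A')$ vanish. This proves the decomposition.

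Let $M$ be a summand. If $M$ is semistable, it is general, and Theorem \ref{thm:dlp}(b) gives (I) or (II). Otherwise let $N\subset M$ be its first Harder--Narasimhan factor, and let $Q=M/N$. The map $\Ext^1(M,M)\to\Ext^1(N,Q)$ is zero by \eqref{eq:zero}. It is also surjective, because $\Ext^2$ vanishes between $\mu$-semistable sheaves of equal slope. So $\chi(N,Q)=0$, that is, $\Delta(N)+\Delta(Q)=1$. Since $\Delta(N)<\Delta(Q)$, we get $\Delta(N)<\frac12$, and $N=T^k$ with $T$ exceptional. Then $\chi(T,M)=k$, and (II) holds.
\end{proof}

\subsection{Complete families of extensions}

\begin{lem}\label{lem:hom}
If $\Ext^1(F,G)=0$, then all four natural maps
\begin{align*}
\Hom(E,E(-3))&\to\Hom(F,E(-3))\to\Hom(F,G(-3)),\\
\Hom(E,E(-3))&\to\Hom(E,G(-3))\to\Hom(F,G(-3))
\end{align*}
are isomorphisms.
\end{lem}

\begin{proof}
They are injective because
\begin{equation}\label{eq:three}
\Hom(F,F(-3))=\Hom(G,F(-3))=\Hom(G,G(-3))=0 .
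\end{equation}
The two composites agree, so it suffices to show that the composite is surjective. Let $\phi\colon F\to G(-3)$. By Lemma \ref{lem:generic}(c), $\xi\phi=0$ and $\phi\xi=0$. The first equation gives a lift $\tilde\phi\colon F\to E(-3)$. The second shows that $\tilde\phi\xi\in\Ext^1(G,E(-3))$ comes from $\Ext^1(G,F(-3))=\Ext^1(F,G)^\vee=0$. So $\tilde\phi$ extends to $E$.
\end{proof}

\begin{lem}\label{lem:scale}
Assume $\Ext^1(F,G)=0$. If $m\ge1$ and $G_m$ is a general semistable sheaf of class $mg$, then $\hom(F,G_m(-3))=m\hom(F,G(-3))$.
\end{lem}

\begin{proof}
Write $E=\bigoplus M_j$ as in Lemma \ref{lem:split}, and put $d=\hom(F,G(-3))$. We have $\Ext^2(M_j,M_l)=0$ for $j\ge l$, while $\Hom(M_j,M_l)=\Ext^1(M_j,M_l)=0$ for $j<l$. By Lemma \ref{lem:hom},
\[
d=\ext^2(E,E)=\sum_{j<l}\chi(M_j,M_l).
\]
Since $\Ext^2(M_j,M_j)=0$, the sheaf $M_j^m$ belongs to a complete family over a smooth variety $S_j$. Taking direct sums gives a family $E_t$ over $S=\prod S_j$. It is complete at $E^m$, because $\Ext^1(M_j,M_l)=0$ for $j\neq l$. Near this point the $\Hom$ and $\Ext^1$ groups above still vanish, so $\ext^2(E_t,E_t)\ge m^2d$.

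As $\Ext^1(F^m,G^m)=0$, the relative Quot scheme of this family is smooth over $S$ at the point $E^m\to G^m$ \cite[Prop.~2.2.7]{HL10}. A smooth neighborhood $U$ of this point parametrizes sequences $0\to F_t\to E_t\to G_t\to0$ with $F_t$ and $G_t$ semistable. By Lemma \ref{lem:generic}(b), the class $\xi^{\oplus m}$ extends to every first-order deformation of the pair $(F^m,G^m)$. Each such deformation therefore comes from a tangent vector to $U$. Hence, for general $t\in U$, the pair $(F_t,G_t)$ is a general pair of semistable sheaves of classes $mf$ and $mg$.

The vanishings \eqref{eq:three} hold for $(F_t,G_t)$, so $\hom(F_t,G_t(-3))\ge\hom(E_t,E_t(-3))\ge m^2d$. By semicontinuity,
\[
m^2d\le\hom(F^m,G_m(-3))\le\hom(F^m,G^m(-3))=m^2d. \qedhere
\]
\end{proof}

\section{Special pairs}\label{sec:special}

Let $F$ and $W$ be general stable sheaves of positive rank, with $F$ locally free. We call $(F,W)$ \emph{special} if both $\Hom(F,W)$ and $\Ext^1(F,W)$ are nonzero. In that case $\mu(F)\le\mu(W)$, so $\Ext^2(F,W)=0$. We use the following results of Coskun, Huizenga and Kopper.

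\begin{thm}[{\cite[Thms.~1.6 and 1.2]{CHK21}}]\label{thm:chk}
Let $F$ be a general stable bundle of class $f$.
\begin{enumerate}[(a)]
\item For $T$ exceptional, $F\otimes T$ has at most one nonzero cohomology group.
\item Suppose $F$ is not exceptional. There is an exceptional bundle $T$, depending only on $f$, with the following property. Let $W$ be a general stable bundle whose class $w$ is sufficiently divisible, depending on $f$. If $(F,W)$ is special, then $a=\chi(f,T)$ is positive and equals $\hom(F,T)$, and
\[
\chi(T,w)>0,\qquad r(f)>a\,r(T),\qquad \chi(f-a[T],w)<0,\qquad \hom(F,W)=a\,\chi(T,w).
\]
\end{enumerate}
\end{thm}

The bundle $T$ in (b) is the primary corresponding exceptional bundle of $F^\vee$. We first remove the hypotheses that $W$ be locally free and that its class be divisible.

\begin{lem}\label{lem:top}
Let $(F,W)$ be special, and let $j\ge0$ be maximal with $\Ext^1(F,W(3j))\ne0$. Put $W'=W(3j)$, and let $W_m$ be a general semistable sheaf of class $m[W']$. Then neither $F$ nor $W$ is exceptional. For every $m\ge1$, the pair $(F,W_m)$ is special, and $\hom(F,W_m)=m\hom(F,W')$.
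\end{lem}

\begin{proof}
The integer $j$ exists by Serre vanishing, and $(F,W')$ is special. Lemma \ref{lem:scale} with $G=W'(3)$ gives the formula for $\hom$. Since $\Ext^2$ vanishes, also $\ext^1(F,W_m)=m\ext^1(F,W')\neq0$. By Theorem \ref{thm:chk}(a), $W'$ is not exceptional. Thus $W_m$ is stable, and it is a bundle for $m\ge2$. Applying Theorem \ref{thm:chk}(a) to $W_2$ shows that $F$ is not exceptional.
\end{proof}

In particular, for $T$ exceptional and $W$ a general stable sheaf of any positive rank,
\begin{equation}\label{eq:nonspecial}
\Hom(T,W)=0\quad\text{or}\quad\Ext^1(T,W)=0 .
\end{equation}
The next lemma is a form of the resolutions used in \cite{CHK21}; compare also \cite[Lem.~4.3]{GL26}.

\begin{lem}\label{lem:peel}
Let $T$ be exceptional and let $W$ be a general stable sheaf with $\mu(W)>\mu(T)$. Suppose that $b=\chi(T,W)>0$ and $r(W)>b\,r(T)$. Then there is an exact sequence $0\to T^b\to W\to W^\circ\to0$ in which $W^\circ$ is $\mu$-stable and $\Ext^\bullet(T,W^\circ)=0$.
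\end{lem}

\begin{proof}
The class $v=[W]-b[T]$ has positive rank, $\chi(T,v)=0$, and $y=\mu(v)-\mu(T)>0$. By the Lipschitz bound for $\delta$,
\[
\Delta(v)=P(y)-\Delta(T)>1-\Delta(T)+\tfrac32y\ge\delta(\mu(v)).
\]
So there is a general $\mu$-stable sheaf $V$ of class $v$, and $\Ext^\bullet(T,V)=0$ by \eqref{eq:nonspecial}. It follows that $T^b\oplus V$ is prioritary. Since $\Ext^1(T,V)=0$ and $T$ is rigid, every small deformation of $T^b\oplus V$ is an extension of a small deformation of $V$ by $T^b$. We conclude by Theorem \ref{thm:dlp}(c).
\end{proof}

\begin{prop}\label{prop:structure}
Let $(F,W)$ be special. Then $W$ is locally free, and there is an exceptional bundle $T$ with $\mu(F)<\mu(T)<\mu(W)$ for which $a=\chi(F,T)$ and $b=\chi(T,W)$ are positive. There are exact sequences
\[
0\to(T^\vee)^a\xrightarrow{\ \kappa^\vee\ }F^\vee\to F^\circ\to0,\qquad
0\to T^b\xrightarrow{\ \iota\ }W\to W^\circ\to0,
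\]
where $F^\circ$ and $W^\circ$ are $\mu$-stable of positive rank and $\Ext^\bullet(T^\vee,F^\circ)=\Ext^\bullet(T,W^\circ)=0$. Moreover:
\begin{enumerate}[(a)]
\item every map $F\to W$ equals $\iota C\kappa$ for a scalar matrix $C\colon T^a\to T^b$;
\item $H^0(F^\circ\otimes W)=H^0(F^\vee\otimes W^\circ)=0$;
\item $\Hom(F,W(-1))=0$ and $\Ext^1(F,W(3))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to treat the twist $W'=W(3j)$ of Lemma \ref{lem:top}, because the conclusion $\Hom(F,W'(-1))=0$ then forces $j=0$. So assume $W=W'$, which gives $\Ext^1(F,W(3))=0$. Apply Theorem \ref{thm:chk}(b) to $W_m$ for sufficiently divisible $m\geq 2$, and divide by $m$. With $w=[W]$, we get
\[
a,b>0,\qquad r(f)>a\,r(T),\qquad\chi(f-a[T],w)<0,\qquad\hom(F,W)=ab .
\]
We also get $\Hom(F,T)\ne0$, and hence $x=\mu(T)-\mu(F)>0$.

We claim that $\mu(T)<\mu(W)$. If not, $\Hom(T,W_m)=0$, so $b>0$ forces $\Ext^2(T,W_m)\neq0$ and $\mu(W)\le\mu(T)-3$. Put $k=\lceil\mu(T)\rceil-3$. Then
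\[
P(k-\mu(W))\ge P(\mu(T)-3-\mu(W))=P(\mu(W)-\mu(T))>\Delta(W).
\]
By Theorem \ref{thm:chk}(a), $H^1(W_m^\vee(k))=0$, and $H^2(W_m^\vee(k-1))=0$ by stability. By Castelnuovo--Mumford regularity, $W_m$ embeds in a sum of copies of $\oo(k+1)$. On the other hand, $r(f)>a\,r(T)$ gives
\[
\Delta(F)>P(x)-\Delta(T)-r(T)^{-2}\ge P(x)-1>P(x-1).
\]
Since $0<k+1-\mu(F)<x-1$, we get $\chi(F,\oo(k+1))<0$, and so $\Hom(F,\oo(k+1))=0$ by Theorem \ref{thm:chk}(a). Thus $\Hom(F,W_m)=0$. This contradiction proves the claim.

Put $\theta(v)=c_1(v)-\mu(T)r(v)$. If $\chi(u,T)=\chi(T,v)=0$, then Riemann--Roch and the identity
\begin{equation}\label{eq:P}
P(x+y)-P(x)-P(y)=xy-1
\end{equation}
give
\[
\chi(u,v)=-\theta(u)\theta(v)-\frac{r(u)r(v)}{r(T)^2}.
\]
(By continuity this also holds when a rank is zero.) Take $u=f-a[T]$ and $v=w-b[T]$. Then $\theta(u)<0<\theta(v)$, $r(u)>0$, and $\chi(u,v)=\chi(u,w)<0$. Hence $r(v)>0$. So $r(W)\geq2$, $W$ is locally free, and Lemma \ref{lem:peel} provides both exact sequences.

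Tensor the first sequence with $W$. Since $\Ext^1(T,W)=0$, we obtain
\[
0\to\Hom(T^a,W)\to\Hom(F,W)\to H^0(F^\circ\otimes W)\to0 .
\]
The first term is $\Hom(T^a,T^b)$, so the first two terms both have dimension $ab$. This proves (a) and the first half of (b). The second half is symmetric. Finally, the first sequence shows that $\Hom(F,T(-1))=0$, and (b) shows that $\Hom(F,W^\circ(-1))=0$. Hence $\Hom(F,W(-1))=0$.
\end{proof}

\section{Proof and consequences of the criterion}\label{sec:proof}

Unless stated otherwise, $F$ is locally free in this section.

\subsection{The case $\Ext^1(F,G)=0$}

\begin{prop}\label{prop:complete}
Suppose that $\Ext^1(F,G)=0$, that $\xi\ne0$, and that no exceptional bundle obstructs $(f,g)$. Then $E$ is $\mu$-stable.
\end{prop}

\begin{proof}
Write $E=M_1\oplus\dots\oplus M_n$ as in Lemma \ref{lem:split}. Let $m_j$, $r_j$ and $\mu_j$ be the class, rank and slope of $M_j$.

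\medskip
\emph{The slopes.} We show that
\begin{equation}\label{eq:slopes}
\mu(F)<\mu_n\le\mu_1<\mu(G).
\end{equation}
The weak inequalities follow from \eqref{eq:ext}. Suppose $\mu_n=\mu(F)$. Then $\Hom(G,M_n)=0$, so $F\to M_n$ is nonzero, and hence injective. Its cokernel is a quotient of $G$ whose degree is $\mu(F)$ times its rank, so it has finite length. Suppose instead that $\mu_1=\mu(G)$. Then $M_1\to G$ is nonzero, so its image has finite colength. Its kernel is a subsheaf of $F$ whose degree is $\mu(G)$ times its rank, so it is zero. Thus $F\to E/M_1$ is injective with cokernel of finite length.

In both cases the bundle $F$ embeds with finite colength in a torsion-free quotient of $E$. Such an embedding is an isomorphism, so \eqref{eq:ext} splits. This contradiction proves \eqref{eq:slopes}.

\medskip
\emph{Summands of type \textup{(II)}.} Suppose $M_j$ has type (II), with exceptional bundle $T$. The groups $\Ext^2(T,M_j)$ and $\Ext^2(M_j,T)$ vanish, so there are nonzero maps $T\to E$ and $E\to T$. By \eqref{eq:slopes}, they induce nonzero maps $T\to G$ and $F\to T$. Hence $\chi(T,g)>0$ and $\chi(f,T)>0$, by \eqref{eq:nonspecial} and Theorem \ref{thm:chk}(a). For $l\ne j$ we have
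\[
\frac{\chi(T,m_l)}{r(T)}\ge\frac{\chi(m_j,m_l)}{r_j}\ge0,
\]
because $\Delta(T)\le\Delta(M_j)$ and $\Ext^1(M_j,M_l)=0$. In the same way $\chi(m_l,T)\ge0$. Thus $\chi(T,e)>0$ and $\chi(e,T)>0$. Since $T$ does not obstruct, $e=[T]$. But $r(T)$ divides $r_j$, so $n=1$. Then $E$ is $\mu$-semistable of coprime rank and degree, and hence $\mu$-stable.

We may therefore assume that all summands have type (I), so that $\epsilon_j=\Delta(M_j)-\frac12>0$. If $n=1$ we are done. We assume $n\ge2$ and derive a contradiction.

\medskip
\emph{Two inequalities.} Lemma \ref{lem:hom} gives $\Hom(E,M_1(-3))\cong\Hom(F,M_1(-3))$. Since $\Hom(M_1,F)=0$,
\[
\chi(m_1,f)\le\ext^2(M_1,F)=\ext^2(M_1,E)=\chi(m_1,e-m_1).
\]
Likewise $\Hom(M_n,E(-3))\cong\Hom(M_n,G(-3))$ and $\Hom(G,M_n)=0$, so $\chi(g,m_n)\le\chi(e-m_n,m_n)$. In terms of the classes $u=f-m_n$ and $v=g-m_1$, these inequalities say that $\chi(m_1,v)\ge0$ and $\chi(u,m_n)\ge0$. Hence
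\begin{equation}\label{eq:sigma}
\Sigma:=\frac{\chi(u,m_n)}{r_n}+\frac{\chi(m_1,v)}{r_1}\ge0 .
\end{equation}
Note that $u+v=\sum_{1<j<n}m_j$.

\medskip
\emph{The contradiction.} Multiplying all Chern characters by $\exp(tH)$, with $H$ the class of a line and $t\in\mathbb R$, shifts slopes and preserves $\chi(-,-)$ and $\Delta$. So we may assume $\mu_1=h>0$ and $\mu_n=-h$. Put $k=h-\frac32$. The inequality $\chi(m_1,m_n)\ge0$ reads
\begin{equation}\label{eq:gap}
2hk\ge\epsilon_1+\epsilon_n .
\end{equation}
In particular $k>0$. By \eqref{eq:slopes}, the numbers
\[
\alpha=-c_1(u)-h\,r(u)=r(f)(\mu_n-\mu(f)),\qquad
\beta=c_1(v)-h\,r(v)=r(g)(\mu(g)-\mu_1)
\]
are positive. Riemann--Roch gives
\begin{align*}
\chi(u,m_n)/r_n&=\ch_2(u)+k\,c_1(u)+r(u)\bigl(P(-h)-\tfrac12-\epsilon_n\bigr),\\
\chi(m_1,v)/r_1&=\ch_2(v)-k\,c_1(v)+r(v)\bigl(P(-h)-\tfrac12-\epsilon_1\bigr).
\end{align*}
We add these, using $P(-h)-\frac12-hk=\frac12(1-h^2)$ and $\ch_2(m_j)=r_j\bigl(\frac12(\mu_j^2-1)-\epsilon_j\bigr)$. The result is
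\begin{equation}\label{eq:sum}
-\Sigma=\sum_{1<j<n}r_j\Bigl(\frac{h^2-\mu_j^2}{2}+\epsilon_j\Bigr)
+\Bigl[k(\alpha+\beta)+r(u)\epsilon_n+r(v)\epsilon_1\Bigr].
\end{equation}
The sum over $j$ is non-negative. We claim that the bracket is positive. This is clear if $r(u),r(v)\ge0$. Since $r(u)+r(v)\ge0$, at most one of these ranks is negative. If $r(u)<0$, then
\[
\alpha=\beta-2h\,r(u)+\sum_{1<j<n}r_j(h-\mu_j)>2h\,|r(u)|,
\]
so $k\alpha>|r(u)|\epsilon_n$ by \eqref{eq:gap}. If $r(v)<0$, then
\[
\beta=\alpha-2h\,r(v)+\sum_{1<j<n}r_j(h+\mu_j)>2h\,|r(v)|,
\]
so $k\beta>|r(v)|\epsilon_1$. This proves the claim. Thus \eqref{eq:sum} gives $\Sigma<0$, contrary to \eqref{eq:sigma}.
\end{proof}

\subsection{The case of a special pair}

\begin{prop}\label{prop:special-case}
Suppose that $(F,G)$ is special and that $E$ is not $\mu$-stable. Then an exceptional bundle obstructs $(f,g)$, and $E$ is not simple.
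\end{prop}

\begin{proof}
We use Proposition \ref{prop:structure} and its notation, with $W=G$. By part (c), $\Hom(F,G(-3))=0$. So Proposition \ref{prop:cubic} provides a nonzero map $\phi=\iota C\kappa$ with $\phi\xi=0$ and $\xi\phi=0$.

Since $\Hom(T,W^\circ)=0$ and $W^\circ$ is simple, $\Hom(G,W^\circ)$ is spanned by the quotient map. Hence $\iota\colon\Ext^1(G,T^b)\to\Ext^1(G,G)$ is injective, and $C\kappa\xi=0$. A nonzero row of $C$ is therefore a linear relation among the $a$ components of $\kappa\xi\in\Ext^1(G,T)^a$.

The map $\kappa\colon\Ext^1(G,F)\to\Ext^1(G,T)^a$ is surjective, because the kernel of its Serre dual is a quotient of $H^0(F^\circ\otimes G(-3))=0$. As $\xi$ is general, the components of $\kappa\xi$ are general vectors. Since they are linearly dependent, $a>\ext^1(G,T)$. Thus
\[
\chi(e,T)=a+\chi(g,T)\ge a-\ext^1(G,T)>0 .
\]
Composing $\kappa$ with the same row of $C$ gives a generically surjective map $F\to T$ that annihilates $\xi$. It extends to a generically surjective map $E\to T$.

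The same argument applies to the dual sequence $0\to G^\vee\to E^\vee\to F^\vee\to0$ and the equation $\xi\phi=0$, with the roles of $F^\circ$ and $W^\circ$ exchanged. It gives $\chi(T,e)>0$ and an injection $T\to E$. Since $r(T)<r(E)$, the bundle $T$ obstructs $(f,g)$, and the composite $E\to T\to E$ is not a scalar.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Clearly (a) implies (b), and (b) implies (c).

Assume (c) or (d). In either case $\xi\neq0$. If $\Hom(F,G)=0$, then (a) holds by Proposition \ref{prop:cubic}. If $\Ext^1(F,G)=0$, then (a) follows from (c) by Lemmas \ref{lem:generic}(a) and \ref{lem:restrict}, and from (d) by Proposition \ref{prop:complete}. Otherwise $(F,G)$ is special, and (a) holds by Proposition \ref{prop:special-case}.

Now assume (a). Then $\Ext^1(G,F)\ne0$. If also $\Ext^2(G,F)\ne0$, then $(F,G(-3))$ is special, so $\Ext^1(F,G)=0$ by Proposition \ref{prop:structure}(c). Lemma \ref{lem:hom} then gives $\Hom(E,E(-3))\ne0$, which contradicts stability. Hence
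\begin{equation}\label{eq:ext2}
\Ext^2(G,F)=0,
\end{equation}
and $\chi(g,f)=-\ext^1(G,F)<0$.

Suppose that $T$ obstructs $(f,g)$. We have $\Hom(G,T)=0$, so \eqref{eq:nonspecial} for $W=G(-3)$ gives $\ext^1(G,T)=\max\{0,-\chi(g,T)\}$. Also $\hom(F,T)\ge\chi(f,T)$. Therefore
\[
\hom(E,T)\ge\hom(F,T)-\ext^1(G,T)\ge\min\{\chi(f,T),\chi(e,T)\}>0 .
\]
In the same way, Theorem \ref{thm:chk}(a) gives
\[
\hom(T,E)\ge\hom(T,G)-\ext^1(T,F)\ge\min\{\chi(T,g),\chi(T,e)\}>0 .
\]
Two stable sheaves with nonzero maps in both directions are isomorphic. This contradicts $[T]\ne e$, and (d) follows.

Finally, suppose that $F$ is not locally free. Then $F=I_Z\otimes L$ for a line bundle $L$, and $G$ is locally free near $Z$. Thus $\Ext^1(G,\oo_Z)=0$, and $\Ext^1(G,F)\to\Ext^1(G,L)$ is surjective. So the pushout of \eqref{eq:ext} is a general extension of $G$ by $L$. It contains $E$ with finite colength, so it is $\mu$-stable if and only if $E$ is. \qed

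\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:ranges}]
In both parts the condition is necessary: trivially in (a), and by Theorem \ref{thm:main} in (b). For sufficiency we verify condition (d) of the theorem.

For (a), let $E_0$ be stable of class $e$. An obstructing bundle $T$ would satisfy $|\mu(T)-\mu(e)|<3$. There would then be nonzero maps $T\to E_0$ and $E_0\to T$, which is impossible. Next, $\chi(g,f)\le0$ because $\Hom(G,F)=\Ext^2(G,F)=0$. If $\chi(g,f)=0$, then $\Delta(f)+\Delta(g)=P(\mu(f)-\mu(g))<1$, so $F$ or $G$ is exceptional. Accordingly $\chi(e,f)=1$ or $\chi(g,e)=1$. This yields a nonzero map $E_0\to F$ or $G\to E_0$, which contradicts stability.

For (b), assume that $\chi(g,f)<0$ and that $T$ obstructs. Suppose first that $\mu(T)\le\mu(e)$. Put $x=\mu(T)-\mu(f)>0$ and $y=\mu(e)-\mu(T)-3\geq-3$. From $\chi(f,T)>0$ and $\chi(e,T)>0$ we get $P(x)>\Delta(f)\ge3$ and $P(y)>\Delta(e)\ge3$. Hence $x,y>1$. By \eqref{eq:P},
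\[
\frac{\chi(e,f)}{r(e)r(f)}=P(x+y)-\Delta(f)-\Delta(e)>xy-1>0 .
\]
But $\chi(e,f)=\chi(f,f)+\chi(g,f)<0$. If $\mu(T)\geq\mu(e)$, take $x=\mu(g)-\mu(T)$ and $y=\mu(T)-\mu(e)-3$. The same argument gives $\chi(g,e)>0$, whereas $\chi(g,e)=\chi(g,f)+\chi(g,g)<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
The subvariety is the closure of the image of $\cP\dashrightarrow M(e)$. The moduli space is smooth at $E$, with tangent space $\Ext^1(E,E)$. By generic smoothness and Lemma \ref{lem:generic}(a), the codimension is the rank of the composite
\[
\Ext^1(E,E)\to\Ext^1(F,E)\to\Ext^1(F,G).
\]
Both maps are surjective, since $\Ext^2(G,E)=0$ by \eqref{eq:ext2} and $\Ext^2(F,F)=0$. The value of $\ext^1(F,G)$ follows from $\Ext^2(F,G)=0$ and Proposition \ref{prop:structure}.
\end{proof}

\begin{exmp}\label{ex:far}
Describe classes by their invariants $(r,c_1,\chi)$. Let $F^\vee$ have invariants $(3,1,1)$, and let $G(-3)$ have invariants $(6,11,0)$. Then $E(-3)$ has invariants $(9,1,1)$. The three discriminants are $\frac{11}{9}$, $\frac{391}{72}$ and $\frac{86}{81}$. All exceed $1$, so each of $f$, $g$ and $e$ is the class of a positive-dimensional family of $\mu$-stable bundles. Moreover,
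\[
\chi(g,f)=18\Bigl(P\bigl(\tfrac{13}{6}\bigr)-\tfrac{11}{9}-\tfrac{391}{72}\Bigr)=-1,
\]
so non-split extensions exist. However, $\oo$ obstructs $(f,g)$. Concretely, there is a nonzero map $F\to\oo$, and it extends to $E$ because $\Ext^1(G,\oo)=H^1(G(-3))^\vee=0$. Since $\mu(E)=\frac{28}{9}>0$, every extension of $G$ by $F$ is unstable.
\end{exmp}

\end{document}
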